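\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\sm}{\mathsf m}
\newcommand{\sw}{\mathsf w}
\newcommand{\gep}{\varepsilon}

\title[Self-avoiding walk on a percolation cluster]
{Existence of a phase transition for the self-avoiding walk on an infinite percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In supercritical bond percolation on $\bbZ^d$, count the open self-avoiding paths of length $N$ issued from a point of the infinite cluster. Below a threshold $p_c^{(2)}\in[p_c,1]$ this number is exponentially smaller than its mean, and above it the two have the same upper growth rate. Lacoin proved that $p_c^{(2)}>p_c$ for $d=2$ and for large $d$. We prove that $p_c^{(2)}>p_c$ for every $d\ge2$, and that $p_c^{(2)}<1$ for every $d\ge 5$. Hence the conjectured phase transition takes place in all dimensions $d\ge5$. The upper bound comes from an exponential tail estimate for the intersections of two independent self-avoiding walks. We also show that $p_c^{(2)}-p_c\ge(8-o(1))(2d)^{-2}$ as $d\to\infty$, where the earlier bound was of order $d^{-3}$.
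\end{abstract}

\maketitle

\section{Introduction}

The self-avoiding walk on a percolation cluster is a basic model of a polymer in a disordered medium. Le Doussal and Machta \cite{LDM} predicted that above dimension four it has two phases. A weak dilution should leave the polymer unaffected, and a strong one should localize it. Lacoin \cite{L2} restated this prediction as a comparison between the number of open self-avoiding paths and its expectation.

Two results in this direction are known. In dimension two, the number of paths is exponentially smaller than its expectation at every dilution \cite{L2}. In sufficiently high dimension, the same holds just above the percolation threshold \cite{L3}. Later work has dealt with random conductances, on $\bbZ^d$ \cite{CS} and on trees \cite{Ch}. To our knowledge, the averaging phase has not been shown to exist on $\bbZ^d$ for any $d$, nor the non-averaging phase in intermediate dimensions. In this paper we obtain the non-averaging phase for all $d\ge2$ and the averaging phase for all $d\ge5$.

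\subsection{Model and results}

Let $\mathcal S_N$ be the set of nearest-neighbor self-avoiding paths in $\bbZ^d$ with $N$ steps which start at $0$. Write $s_N$ for its cardinality, $\pi_N$ for the uniform law on it, and $\mu_d=\lim s_N^{1/N}$. We use $|\cdot|$ for the $\ell^1$ norm of a point, the cardinality of a set and the length of a path.

Under $\bbP=\bbP_p$, each edge $e$ is open ($\omega_e=1$) with probability $p$, independently of the others. The percolation threshold is $p_c$. Let $Z_N$ be the number of open paths in $\mathcal S_N$, and set
\[
W_N:=Z_N/\bbE[Z_N]=Z_N/(p^Ns_N).
\]
By \cite[Proposition 1.1]{L2}, for $p>p_c$ the \emph{quenched connective constant}
\[
\mu_d(p):=\limsup_{N\to\infty}Z_N^{1/N}
\]
is a.s.\ constant on the event that $0$ is in the infinite cluster. Moreover $\mu_d(p)/(p\mu_d)$ is at most one and is non-decreasing in $p$. So there is $p_c^{(2)}\in[p_c,1]$ such that $\mu_d(p)<p\mu_d$ below $p_c^{(2)}$ and $\mu_d(p)=p\mu_d$ above it.

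\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] For every $d\ge2$ we have $p_c^{(2)}>p_c$.
\item[(ii)] For every $d\ge5$ we have $p_c^{(2)}<1$.
\end{itemize}
\end{theorem}

Part (i) was conjectured in \cite{L3}, and the statement that $p_c<p_c^{(2)}<1$ for $d\ge5$ was conjectured in \cite{L2}. Part (ii) follows from a result on the homogeneous walk, which answers a question raised in \cite{L1}. Here $|S\cap S'|$ is the number of common vertices.

\begin{theorem}\label{eit}
For every $d\ge5$ there is $\lambda>0$ such that
\[
\sup_N\ \pi_N^{\otimes2}\big[(1+\lambda)^{|S\cap S'|}\big]<\infty .
\]
\end{theorem}

Our last result concerns the size of the non-averaging phase. Hara and Slade \cite{HS95} and Lacoin \cite{L3} proved respectively that, as $d\to\infty$,
\[
p_c=\frac1{2d}+\frac1{(2d)^2}+\frac{7/2+o(1)}{(2d)^3},\qquad
p_c^{(2)}\ge\frac1{2d}+\frac1{(2d)^2}+\frac{2+3\log2-o(1)}{(2d)^3}.
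\]
In fact the two thresholds already differ at the second order.

\begin{theorem}\label{nine}
For every $\gep>0$ and all sufficiently large $d$,
\[
p_c^{(2)}\ge\frac1{2d}+\frac{9-\gep}{(2d)^2}.
\]
\end{theorem}

We do not prove a matching upper bound. We also leave open whether $p_c^{(2)}=1$ for $d=3$ and $d=4$.

\subsection{Ideas behind the proofs and interpretation of the results}

It was observed in \cite{L3} that short open cycles multiply the number of paths without improving connectivity. To prove Theorem \ref{main}(i), we replace the weight of a path in a unit cube by its average over a few configurations in which the cube is connected. This increases $\bbE[\sqrt{W_N}]$, and the gain pays for a small decrease of $p$. We can then compare directly with subcritical percolation, and need no estimate of $p_c$. The argument is in the spirit of the strict inequalities of Aizenman and Grimmett \cite{AG} and of van den Berg and Kesten \cite{BK93}.

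The analogue of Theorem \ref{eit} for simple random walks is false. Two such walks can collapse into the same ball, and their number of intersections has only a stretched exponential tail \cite{KMSS}. Bounds on the two-point function therefore cannot suffice, and self-avoidance has to be used. We show that it is very costly to put many more than $R^{d-4}$ disjoint strands near a cube of side $R$. The proof adapts the container argument of Kleitman and Winston \cite{KW}. This cost cancels the factorial number of orders in which a path may visit a given set. We sum over all scales on a random dyadic grid, a device borrowed from harmonic analysis \cite{NTV}.

Theorem \ref{nine} exploits the collapse. Filling a box of volume $V$ at a small density $\rho$ costs the walk an entropy of at most about $\rho^2V/2$. When $p\mu_d$ is slightly above one, an open path of this kind can be detected in the environment, with an error exponent of about $\rho^2V/(p\mu_d-1)$. If this exponent exceeds $d/2$ times the cost, then favorable boxes are too far apart for a diffusive path to visit them as often as it should. This happens when $p\mu_d-1<4/d$, which gives the constant $9$. Thus large rare regions push $p_c^{(2)}$ much further than the open squares used in \cite{L3}. The proof uses fractional moments and a change of measure, as in \cite{L2}, together with a quantitative form of Kesten's pattern theorem \cite{K}. The mechanism resembles the one behind the moment threshold $1+2/d$ for directed polymers, see \cite{JL}.

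\section{Decomposing the proofs}

\subsection{Estimates for the homogeneous walk}

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d$. Set $z=1/\mu_d$, $\langle x\rangle=1+|x|$ and $\bbN=\{0,1,\dots\}$. The \emph{weight} of a path $\gamma$ is $z^{|\gamma|}$, and the weight of a set of paths is the sum of their weights. Let $s_n(x)$ be the number of paths in $\mathcal S_n$ ending at $x$, and put
\[
G_m(x):=\sum_{n\le m}s_n(x)z^n,\qquad G:=G_\infty .
\]
For $d\ge5$, $n\ge0$ and $m\in[1,\infty]$ we have
\begin{align}
&1\le s_nz^n\le C,\label{F1}\\
&G_m(x)\le C\langle x\rangle^{2-d}e^{-c|x|/\sqrt m}.\label{F2}
\end{align}
The lower bound in \eqref{F1} comes from submultiplicativity, and the upper bound is due to Hara and Slade \cite{HS92}. For $m=\infty$, \eqref{F2} is due to Hara \cite{H}. In general, Liu \cite[Theorem 1.3]{Liu} proves that $\sum_ns_n(x)y^n\le C\langle x\rangle^{2-d}e^{-c|x|/\xi(y)}$ for $0<y<z$, where the correlation length satisfies $\xi(y)\le C(z-y)^{-1/2}$ by \cite{HS92}. Taking $y=ze^{-1/m}$ gives \eqref{F2}.

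After decreasing $c$, we also have
\begin{equation}\label{F3}
\sum_{m/2\le n\le4m}s_n(x)z^n\le Cm^{1-d/2}e^{-c|x|/\sqrt m}.
\end{equation}
Indeed, each path counted here can be cut into $d$ pieces in at least $cm^{d-1}$ ways, so the sum is at most $Cm^{1-d}G_{4m}^{*d}(x)$. Extract half of the exponential decay in \eqref{F2} from each factor. What remains has $\ell^{d/(d-1)}$ norm at most $C\sqrt m$, and Young's inequality gives \eqref{F3}.

For Theorem \ref{nine} only, we use the bubble bound \cite[Chapter 5]{Sl}:
\begin{equation}\label{F4}
\mathsf B:=\sum_xG(x)^2=1+O(1/d)\qquad\text{as }d\to\infty .
\end{equation}

\subsection{Comparison with subcritical percolation}

Let $\mathcal C_0$ be the vertex set of the open cluster of the origin.

\begin{proposition}\label{compare}
Let $d\ge2$. There exist $0<q<p_c<p<1$ such that for all $N$,
\[
\bbE_p\big[\sqrt{W_N}\big]^2\le\bbP_q(|\mathcal C_0|>N).
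\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Since $q<p_c$, the right-hand side decays exponentially \cite[Theorem 6.75]{G}. By the Markov inequality and the Borel--Cantelli Lemma, so does $W_N$, $\bbP_p$-a.s. Hence $p_c^{(2)}\ge p$.
\end{proof}

\subsection{The second moment}\label{second}

Let $(\vartheta_i)_{i\ge0}$ be independent and uniform in $\{0,1\}^d$, with expectation $\bE$. The \emph{cubes of level $j$} are the sets
\[
\sum_{i<j}2^i\vartheta_i+2^jx+\{0,\dots,2^j-1\}^d,\qquad x\in\bbZ^d.
\]
They form nested partitions, and the origin has a uniform position in its cube of level $j$. Almost surely, every finite set lies in some cube. We write $j(Q)$ for the level of $Q$.

An \emph{arrangement} of a finite set $A$ is an unordered partition of $A$ into non-empty ordered lists. Its \emph{runs} in a cube $Q$ are the maximal blocks of consecutive entries of a list that lie in $Q$. Let $v_Q$ be their number. Given $K\ge1$, put
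\[
\varphi_j(v):=2^{-(d-2)v}\,32^{-(v-K2^{(d-4)j})_+}.
\]
The first factor reflects the decay of $G$, and the second one is the price of self-avoidance. For $A\subset Q$ define
\[
Y_Q(A,v):=\sum_{\substack{\text{arrangements of $A$}\\ \text{with $v$ lists}}}\ \prod_{Q'\subsetneq Q}\varphi_{j(Q')}(v_{Q'}).
\]
Since $\varphi_j(1)=2^{2-d}$, the quantity $Y(A):=2^{(d-2)j(Q)}Y_Q(A,1)$ does not depend on the cube $Q\supset A$.

\begin{proposition}\label{visit}
Let $d\ge5$. There are $K\ge1$ and $C$ such that for all $N$ and all finite $A\ni0$,
\[
\pi_N(A\subset S)\le C^{|A|}\,\bE[Y(A)].
\]
\end{proposition}

\begin{proposition}\label{hier}
Let $d\ge5$ and $K\ge1$. For a cube $Q$ of level $j$, set
\[
F_j(v):=\sum_{A\subset Q}\lambda_0^{|A|}\,Y_Q(A,v)^2 .
\]
If $\lambda_0>0$ is small enough, then $\sup_j2^{(d-4)j}F_j(1)<\infty$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{eit} and \ref{main}(ii)]
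Both walks contain $0$, so
\[
\pi_N^{\otimes2}\big[(1+\lambda)^{|S\cap S'|}\big]=\frac{1+\lambda}{\lambda}\sum_{A\ni0}\lambda^{|A|}\pi_N(A\subset S)^2 .
\]
By Proposition \ref{visit} and Jensen's inequality, the last sum is at most $\bE\sum_{A\ni0}(C^2\lambda)^{|A|}Y(A)^2$. Restrict this sum to subsets of the cube of level $j$ containing $0$, and average over the position of the origin. If $2C^2\lambda\le\lambda_0$, the result is
\[
2^{2(d-2)j}\,2^{-dj}\sum_{A\subset Q}|A|(C^2\lambda)^{|A|}Y_Q(A,1)^2\le2^{(d-4)j}F_j(1).
\]
Letting $j\to\infty$ proves Theorem \ref{eit}.

Two self-avoiding paths share fewer edges than vertices. Hence $\bbE[W_N^2]\le\pi_N^{\otimes2}[p^{-|S\cap S'|}]$, which is bounded in $N$ for $p$ close to one. By the Paley--Zygmund inequality, $\bbP(W_N\ge1/2)$ is bounded below. Thus with positive probability $W_N\ge1/2$ for infinitely many $N$, and so $\mu_d(p)=p\mu_d$.
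\end{proof}

\subsection{Dense patterns}

Let $\Lambda=\{0,\dots,R-1\}^d$ and $V=R^d$. Take a self-avoiding path in $\Lambda$ from $0$ to some point $u$, which meets the half-line $u+\bbN e_1$ only at $u$. Add $R^2$ steps in direction $e_1$ before it, and $R^2$ such steps after it. We call the resulting self-avoiding path a \emph{pattern}. If $\cP$ is a non-empty set of patterns with a common length $n$ and common endpoints, we call it a \emph{family} and write
\[
\sw(\cP):=|\cP|z^n,\qquad W_\cP:=\frac1{|\cP|p^n}\sum_{P\in\cP}\ind_{\{P\text{ is open}\}}.
\]
The next three statements give the cost of dense patterns, their effect on the environment, and a criterion that compares the two.

\begin{proposition}\label{dense}
For every $\gep>0$ there is $\eta>0$ such that the following holds for each sufficiently large $d$. Let $m\to\infty$ along fourth powers, and set $R=m^{3/4}$ and $\rho=\eta/m$. Then there is a set of patterns of length $(1+o(1))\rho V$ whose weight is at least $\exp(-(\frac12+\gep)\rho^2V)$.
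\end{proposition}

\begin{proposition}\label{detect}
Fix $p,\theta\in(0,1)$ and a positive number
\[
\Delta<\Delta(p):=(1-p)^2\sum_{k\ge2}\frac1{s_kp^k}.
\]
For large $m$, the set of Proposition \ref{dense} contains a family $\cP$ which carries a fraction at least $V^{-C}$ of its weight, where $C=C(d,p,\Delta)$, and which satisfies
\[
\bbE[W_\cP^\theta]\le\exp\big(-\theta(1-\theta)\Delta\rho^2V\big).
\]
\end{proposition}

\begin{proposition}\label{crit}
Let $d\ge5$, $p>p_c$ and $\theta\in[1/2,1)$, and let $R$ be large enough in terms of $d$. If some family satisfies
\[
\bbE[W_\cP^\theta]\le V^{-d}\,\sw(\cP)^{d(1-\theta)/2},
\]
then $\mu_d(p)<p\mu_d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{nine}]
We may assume $\gep<1$. Let $p=(2d)^{-1}+(9-\gep)(2d)^{-2}$, which exceeds $p_c$ for large $d$. We have $s_k\le2d(2d-1)^{k-1}$ and $p(2d-1)=1+\frac{8-\gep}{2d}+O(d^{-2})$. Hence
\[
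\liminf_{d\to\infty}\frac{\Delta(p)}d\ge\frac2{8-\gep}>\frac14 .
\]
So there is $\gep'>0$ such that, for each large $d$, we can choose $\theta\in[1/2,1)$ and $\Delta<\Delta(p)$ with $\theta\Delta>\frac d2(\frac12+\gep')$. Apply Proposition \ref{dense} with $\gep'$, and then Proposition \ref{detect}. Since $\log V=o(\rho^2V)$, the resulting family satisfies the hypothesis of Proposition \ref{crit} for large $m$.
\end{proof}

\section{Proof of Proposition \ref{compare}}

A \emph{block} is the edge set of a unit cube $x+\{0,1\}^d$, where the coordinates of $x$ are all even or all odd. The blocks partition the edges of $\bbZ^d$. For a block $B$, let $H_B$ be the event that at most one edge of $B$ is closed. Since $d\ge2$, on $H_B$ the open edges of $B$ connect all its vertices. For $F\subset B$ set
\[
T^p_F:=p^{-|F|}\ind_{\{F\text{ is open}\}},\qquad
\bar T_F^p:=T_F^p\,\ind_{H_B^c}+\bbE_p[T_F^p\mid H_B]\,\ind_{H_B}.
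\]
Both variables have mean one under $\bbP_p$. Let $I=[p_c/2,(1+p_c)/2]$.

\begin{lemma}\label{oneblock}
There is $\delta>0$ such that, for all $p,q\in I$ with $|p-q|\le\delta$ and all non-negative coefficients $(b_F)_{F\subset B}$,
\[
\bbE_p\Big[\Big(\sum_Fb_FT_F^p\Big)^{1/2}\Big]\le\bbE_q\Big[\Big(\sum_Fb_F\bar T_F^q\Big)^{1/2}\Big].
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\sum b_F=1$. Put
\[
\beta=1-b_\emptyset,\qquad X_p=\sum b_FT_F^p,\qquad \bar X_p=\sum b_F\bar T^p_F,\qquad f(p)=\bbE_p\big[\sqrt{X_p}\big].
\]
It is enough to prove that, uniformly in $b$ and in $p\in I$,
\begin{equation}\label{twob}
|f'(p)|\le C\beta^2\qquad\text{and}\qquad\bbE_p\big[\bar X_p^{1/2}\big]\ge f(p)+c\beta^2 .
\end{equation}

For each configuration we have $X_p\le C$ and $|\partial_pX_p|\le CX_p$. So $|f'|\le C$, which gives the first bound when $\beta\ge1/2$. If $\beta<1/2$, then $X_p\ge1/2$ and $|X_p-1|+|\partial_pX_p|\le C\beta$. Since $X_p$ has mean one,
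\[
f(p)=1+\bbE_p[r(X_p-1)],\qquad\text{where }r(t)=\sqrt{1+t}-1-t/2 .
\]
For $t\ge-1/2$ we have $|r(t)|\le Ct^2$ and $|r'(t)|\le C|t|$. Differentiating this finite sum over configurations gives the first bound.

For the second bound, choose $e\in B$ with $\sum_{F\ni e}b_F\ge\beta/|B|$. Consider the configuration in which $B$ is open, and the one in which only $e$ is closed. Both lie in $H_B$ and have probability at least $c$, and their values of $X_p$ differ by at least $\beta/|B|$. Hence $\mathrm{Var}_p(X_p\mid H_B)\ge c\beta^2$. The square root is uniformly concave on bounded intervals, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Take $q<p_c<p$ in $I$ with $p-q\le\delta$. We have
\[
W_N=\frac1{s_N}\sum_{S\in\mathcal S_N}\prod_BT^p_{S\cap B},
\]
where $S\cap B$ is the set of edges of $S$ in $B$. Only finitely many blocks are involved. If the variables of all blocks but one are fixed, this is a linear form with non-negative coefficients in the variables of the remaining block.

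One block at a time, replace $T^p$ under $\bbP_p$ by $\bar T^q$ under $\bbP_q$, and call the result $\bar W_N$. By independence and Lemma \ref{oneblock}, $\bbE_p[W_N^{1/2}]\le\bbE_q[\bar W_N^{1/2}]$. As $\bbE_q[\bar W_N]=1$, the Cauchy--Schwarz inequality bounds this by $\bbP_q(\bar W_N>0)^{1/2}$.

If $\bar W_N>0$, there is $S\in\mathcal S_N$ each edge of which is either open or in a block where $H_B$ occurs. All $N+1$ vertices of $S$ then belong to $\mathcal C_0$.
\end{proof}

\section{Proof of Proposition \ref{visit}}

\subsection{Disjoint strands near a cube}

Fix $a=c/6$, where $c$ is a constant for which both \eqref{F2} and \eqref{F3} hold. Let $Q$ be a cube of side $R$, and let $q$ be one of its corners. A \emph{strand} is a self-avoiding path $\beta$ with $R^2\le|\beta|<2R^2$. Its starting point $\beta^-$ and its endpoint $\beta^+$ are arbitrary. Define a measure on strands by
\[
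\sm_Q(\beta):=R^{-d-2}z^{|\beta|}\exp\Big(\frac aR\big(|\beta^+-\beta^-|-|\beta^--q|\big)\Big).
\]

\begin{lemma}\label{container}
For every $\gep>0$ there is $K_0=K_0(d,\gep)$ such that, for all $Q$ and all $n\ge K_0R^{d-4}$,
\[
\sm_Q^{\otimes n}(\beta_1,\dots,\beta_n\text{ are pairwise disjoint})\le\gep^n .
\]
\end{lemma}

\begin{proof}
Write $\sm=\sm_Q$. By \eqref{F2}, $G_{2R^2}(x)e^{2a|x|/R}$ is at most $C\langle x\rangle^{2-d}$, and its sum over $x$ is at most $CR^2$. So the total mass of $\sm$ is at most a constant $C_1\ge1$. Cutting $\beta$ at $y$ and $y'$, which may be equal, we also get
\begin{equation}\label{twopt}
\sm(\beta\text{ visits $y$ and then }y')\le CR^{2-d}e^{-a|y-q|/R}\langle y-y'\rangle^{2-d}.
\end{equation}
Since $d\ge5$, this gives
\begin{equation}\label{secondm}
\sm^{\otimes2}\big[|\beta\cap\beta'|^2\big]=\sum_{y,y'}\sm(y,y'\in\beta)^2\le CR^{4-d}.
\end{equation}

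We first show that a set of strands with substantial mass contains many intersecting pairs. Let $\gep_0\in(0,1)$ and $\sm(U)\ge\gep_0$. The function $f(y)=\sm(\beta\in U,\ y\in\beta)$ has sum at least $\gep_0R^2$. By \eqref{twopt}, the points at distance more than $C(\gep_0)R$ from $q$ contribute at most $\gep_0R^2/2$. Therefore
\[
\sm^{\otimes2}\big[|\beta\cap\beta'|\,\ind_{U\times U}\big]=\sum_yf(y)^2\ge c(\gep_0)R^{4-d}.
\]
By \eqref{secondm} and the Cauchy--Schwarz inequality, there is $\delta=c'(\gep_0)R^{4-d}$ such that
\begin{equation}\label{supersat}
\sm(U)\ge\gep_0\quad\Longrightarrow\quad\sm^{\otimes2}(\beta,\beta'\in U,\ \beta\cap\beta'\ne\emptyset)>C_1\delta .
\end{equation}

Now let $\beta_1,\dots,\beta_n$ be pairwise disjoint. Let $\cN(\beta)$ be the set of strands that meet $\beta$, and put $\cN_T=\bigcup_{i\in T}\cN(\beta_i)$. Choose $T\subset\{1,\dots,n\}$ maximizing $\sm(\cN_T)-\delta|T|$. Comparison with the empty set gives $|T|\le C_1/\delta$. By disjointness and maximality, every $\beta_i$ with $i\notin T$ belongs to
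\[
U:=\{\beta\notin\cN_T:\ \sm(\cN(\beta)\setminus\cN_T)\le\delta\}.
\]
The intersecting pairs in $U$ have mass at most $C_1\delta$, so $\sm(U)<\gep_0$ by \eqref{supersat}.

The set $U$ depends only on $(\beta_i)_{i\in T}$. Sum over the strands with $i\notin T$, then over those with $i\in T$, and then over $T$. For $n\ge2C_1/\delta$ we obtain the bound
\[
\sum_{|T|\le n/2}C_1^{|T|}\gep_0^{\,n-|T|}\le\big(2\sqrt{C_1\gep_0}\big)^n .
\]
It remains to take $\gep_0$ small.
\end{proof}

\subsection{Extracting strands from the walk}

Let $\mathbf x=(x_0,\dots,x_k)$ be an ordering of $A$. Let $\Gamma(\mathbf x)$ be the weight of the self-avoiding paths from $x_0$ to $x_k$ that visit these points in this order. Cutting $S$ at its last visit to $A$ and using \eqref{F1}, we get
\begin{equation}\label{piG}
\pi_N(A\subset S)\le C\sum_{\mathbf x}\Gamma(\mathbf x).
\end{equation}

Fix $\mathbf x$ and the grid. For $i<k$, call the part of the path between $x_i$ and $x_{i+1}$ its $i$-th \emph{leg}, and put $r_i=|x_{i+1}-x_i|$. For $\mathbf t\in\bbN^k$, let $\Gamma(\mathbf x,\mathbf t)$ be the contribution of the paths whose $i$-th leg has length in $[4^{t_i},4^{t_i+1})$ for every $i$. Set
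\[
n_Q:=|\{i<k:\ x_i\in Q,\ j(Q)\le t_i-2\}|.
\]
We say that $Q$ is \emph{crowded} if $n_Q\ge K_02^{(d-4)j(Q)}$, where $K_0$ is chosen below.

Consider leg $i$. Let $Q_1\subsetneq\dots\subsetneq Q_s$ be the crowded cubes of level at most $t_i-2$ that contain $x_i$. Let $R_1,\dots,R_s$ be their sides, and put $R_{s+1}=2^{t_i}$. Cut the leg into consecutive pieces
\[
\alpha_1,\beta_1,\dots,\alpha_s,\beta_s,\alpha_{s+1},\qquad\text{with }|\alpha_l|,|\beta_l|\in[R_l^2,2R_l^2)\text{ for }l\le s .
\]
The first $2s$ lengths add up to less than $4^{t_i}/3$. So all $\prod_{l\le s}R_l^4$ choices of these lengths are possible, and $|\alpha_{s+1}|\ge R_{s+1}^2/2$. We average over these choices.

We then drop all avoidance constraints between different pieces, except that the $n_Q$ strands $\beta$ attached to a crowded cube $Q$ must be disjoint. By \eqref{F3}, the sum over $\alpha_l$ is at most
\[
CR_l^{2-d}\exp\big(-2a|\beta_l^--\beta_{l-1}^+|/R_l\big),\qquad\text{where }\beta_0^+:=x_i,\ \beta_{s+1}^-:=x_{i+1}.
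\]
The triangle inequality and $R_{l+1}\ge2R_l$ give
\[
\sum_{l=1}^{s+1}\frac{2|\beta_l^--\beta_{l-1}^+|}{R_l}\ge\frac{2r_i}{2^{t_i}}+\sum_{l=1}^s\frac{|\beta_l^--x_i|-|\beta_l^+-\beta_l^-|}{R_l}.
\]
As $x_i\in Q_l$, the contribution of leg $i$ for given strands is at most
\[
C^{s+1}\,2^{-(d-2)t_i}e^{-2ar_i/2^{t_i}}\prod_{l=1}^s\sm_{Q_l}(\beta_l),
\]
where $C$ does not depend on $K_0$. Choose $K_0$ by Lemma \ref{container} with $\gep=1/(32C)$. Summing over the strands of each crowded cube yields
\begin{equation}\label{Gxt}
\Gamma(\mathbf x,\mathbf t)\le C^k\prod_{i<k}2^{-(d-2)t_i}e^{-2ar_i/2^{t_i}}\ \prod_Q32^{-(n_Q-K_02^{(d-4)j(Q)})_+}.
\end{equation}

\subsection{Averaging over the grid}

Let $h_i$ be the lowest level at which $x_i$ and $x_{i+1}$ lie in the same cube. View $\mathbf x$ as an arrangement with one list. Its number of exits from $Q$ is
\[
v_Q^-:=|\{i<k:\ x_i\in Q,\ j(Q)<h_i\}|=v_Q-\ind_{\{x_k\in Q\}}.
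\]
We have $\sum_Qv_Q^-=\sum_ih_i$ and $\sum_Q(v_Q^--n_Q)_+\le\sum_i(h_i-t_i+1)_+$. So we may replace $n_Q$ by $v_Q^-$ in \eqref{Gxt}, at the price of a factor $\prod_i32^{(h_i-t_i+1)_+}$. For $1\le r\le d2^h$, treating $t\ge h$ and $t<h$ separately gives
\[
\sum_{t\ge0}2^{-(d-2)t}e^{-2ar/2^t}32^{(h-t+1)_+}\le C\,2^{-(d-2)h}(2^h/r)^{d+3}.
\]
Put $K=K_0+1$. Summing over $\mathbf t$, we find that for almost every grid
\begin{equation}\label{Gw}
\Gamma(\mathbf x)\le C^k\,w(\mathbf x)\prod_{i<k}(2^{h_i}/r_i)^{d+3},
\end{equation}
where
\[
w(\mathbf x):=\prod_Q2^{-(d-2)v_Q^-}\,32^{-(v_Q-K2^{(d-4)j(Q)})_+}.
\]

The event $h_i>j$ has probability at most $r_i2^{-j}$, so $\bE[h_i]\le\log_2r_i+3$. The left-hand side of \eqref{Gw} does not depend on the grid. Taking logarithms, averaging and applying Jensen's inequality, we get $\Gamma(\mathbf x)\le C^k\bE[w(\mathbf x)]$.

Finally, if $A$ lies in a cube of level $J$, then exactly $J$ of its proper subcubes contain $x_k$. Hence $\sum_{\mathbf x}w(\mathbf x)=Y(A)$, and \eqref{piG} completes the proof. \qed

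\section{Proof of Proposition \ref{hier}}

Set
\[
b=2^d,\qquad M_j=2bK\,2^{(d-4)j},\qquad\delta=\frac1{16(b+1)},\qquad\psi(u)=\frac{\sqrt{u\wedge1}}b .
\]
Let $\alpha_0>0$ be small in terms of $d$, and let $\alpha_{j+1}=\alpha_j\exp(M_{j+1}^{-1/2})$. Since $M_j\ge2^{j+6}$, we have $\alpha_j\le e\alpha_0$ for all $j$. Take $\lambda_0\le\delta\alpha_0/M_0$. We prove by induction on $j$ that for all $v\ge1$,
\begin{equation}\label{ind}
F_j(v)\le\frac\delta{v^2}\,\frac{(\alpha_j/M_j)^v}{v!}\,e^{\phi_j(v)},
\end{equation}
where $\phi_j(0):=0$ and
\[
\phi_j(v):=(v-1)\psi(v/M_j)-v\log_+(v/M_j).
\]
The case $v=1$ is the proposition. For $j=0$ the bound holds, because $F_0(v)=\lambda_0\ind_{\{v=1\}}$.

Assume \eqref{ind} for $j$, and write $M=M_{j+1}$ and $\alpha=\alpha_j$. Let $Q$ be a cube of level $j+1$, with subcubes $Q_1,\dots,Q_b$ of level $j$. An arrangement of $A\subset Q$ is determined by its runs in the $Q_l$ and by the way these runs are joined into lists. There are $\binom{n-1}{v-1}\frac{n!}{v!}$ ways to put $n$ distinct objects into an unordered set of $v$ non-empty lists. Therefore
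\begin{equation}\label{lah}
Y_Q(A,v)\le\sum_{n\ge v}\binom{n-1}{v-1}\frac{n!}{v!}\,\bar Y(A,n),
\end{equation}
where
\[
\bar Y(A,n):=\sum_{v_1+\dots+v_b=n}\ \prod_{l=1}^b\varphi_j(v_l)Y_{Q_l}(A\cap Q_l,v_l).
\]
In a non-zero term, $v_l=0$ if and only if $A\cap Q_l$ is empty, and the corresponding factor is then $1$. Put $\bar F(n)=\sum_A\lambda_0^{|A|}\bar Y(A,n)^2$.

\subsection{Collecting the runs}

We first show that $\bar F$ satisfies a stronger bound than \eqref{ind}, with $\psi/2$ in place of $\psi$.

\begin{lemma}\label{merge}
For $n\ge1$ and $u=n/M$,
\[
\bar F(n)\le\frac\delta{n^2}\,\frac{(\alpha/M)^n}{n!}\exp\Big(\frac{n-1}2\psi(u)-n\log_+u\Big).
\]
\end{lemma}

\begin{proof}
Let $\kappa=1$ if $u\le1$, and $\kappa=32^{-n}$ if $u>1$. Since $bK2^{(d-4)j}\le M/2$, we have $\prod_l\varphi_j(v_l)^2\le4^{-(d-2)n}\kappa$. Group the sets $A$ according to the subcubes they meet. Minkowski's inequality in each group gives
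\[
\bar F(n)\le4^{-(d-2)n}\kappa\sum_{s=1}^b\binom bs\Big(\sum_{\substack{v_1+\dots+v_s=n\\ v_l\ge1}}\ \prod_{l=1}^sF_j(v_l)^{1/2}\Big)^2 .
\]
Insert \eqref{ind}, and use the Cauchy--Schwarz inequality to separate the factors $\delta/v_l^2$ from the others. Iterating the bound $\sum_{0<v<n}v^{-2}(n-v)^{-2}\le8n^{-2}$ gives $\sum\prod_l\delta v_l^{-2}\le(8\delta)^{s-1}\delta n^{-2}$. Also $4^{-(d-2)}b/M_j=1/M$. Hence
\[
\bar F(n)\le\frac\delta{n^2}\frac{(\alpha/M)^n}{n!}\,\Sigma,\qquad
\Sigma:=\kappa\,E\Big[(8\delta)^{s-1}e^{\sum_l\phi_j(V_l)}\Big].
\]
Here $V_1,\dots,V_b$ are the occupation numbers when $n$ balls are thrown independently and uniformly into $b$ urns, and $s$ is the number of occupied urns. Note that $bM_j=16M$.

Suppose $u>1$. By convexity, $\sum_lV_l\log_+(V_l/M_j)\ge n\log(u/16)$. Thus
\[
\Sigma\le32^{-n}e^{n/b}(16/u)^n\le u^{-n}.
\]

Suppose now $u\le1$. If $n=1$, then $\Sigma=1$. If $n\ge2$, the event $s=1$ contributes at most $(e^{1/b}/b)^{n-1}\le1/2$. When $\max V_l\le4n/b$, we have $\psi(V_l/M_j)\le\psi(u/4)=\psi(u)/2$ for all $l$. By Chernoff's bound, $\max V_l>4n/b$ has probability at most $be^{-n/b}$, and we always have $\sum_l\phi_j(V_l)\le n/b$. Consequently
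\[
\Sigma\le\tfrac12+8\delta\big(e^{(n-1)\psi(u)/2}+b\big)\le e^{(n-1)\psi(u)/2}.\qedhere
\]
\end{proof}

\subsection{Joining the runs}

Write $n=v+\ell$. We have
\[
\frac{n!}{v!}\,M^{-\ell}e^{-n\log_+(n/M)}\le\Big(\frac nM\wedge1\Big)^\ell e^{-v\log_+(v/M)}.
\]
Hence \eqref{lah}, Minkowski's inequality and Lemma \ref{merge} give
\[
F_{j+1}(v)\le\frac\delta{v^2}\frac{(\alpha/M)^v}{v!}\,e^{-v\log_+(v/M)}\;\Xi^2,
\]
where
\[
\Xi:=\sum_{\ell\ge0}\binom{n-1}\ell\Big(\alpha\Big(\frac nM\wedge1\Big)\Big)^{\ell/2}e^{(n-1)\psi(n/M)/4}.
\]
Put $y=\sqrt{(v/M)\wedge1}$, so that $\psi(v/M)=y/b$ and $y\ge M^{-1/2}$.

For $\ell\le v$ we have $(n/M)\wedge1\le2y^2$. These terms of $\Xi$ sum to at most
\[
e^{(v-1)y/(\sqrt8\,b)}\sum_{\ell\ge0}\binom{v+\ell-1}\ell(2\sqrt\alpha\,y)^\ell
=e^{(v-1)y/(\sqrt8\,b)}(1-2\sqrt\alpha\,y)^{-v}.
\]
For $\ell>v$ we have $n<2\ell$. These terms sum to at most $y\sum_{\ell\ge2}\sqrt{2\ell}\,(8\sqrt\alpha)^\ell$, which is at most $\sqrt\alpha\,y$ if $\alpha_0$ is small. So for small $\alpha_0$,
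\[
\Xi^2\le\exp\Big(\frac{(v-1)y}{\sqrt2\,b}+8\sqrt\alpha\,vy\Big).
\]
For $v\ge2$ this is at most $e^{(v-1)y/b}$, provided $16\sqrt{e\alpha_0}\le(1-2^{-1/2})/b$. For $v=1$ it is at most $\exp(M^{-1/2})=\alpha_{j+1}/\alpha_j$. In both cases \eqref{ind} holds for $j+1$. \qed

\section{Proof of Proposition \ref{dense}}

Let $\eta\in(0,1/10)$. By \eqref{F4}, we can take $d\ge40$ so large that $\mathsf B\le e^{\eta^2}$. In this section $o(1)$ refers to $m\to\infty$, and $C_0$ denotes absolute constants. Note that $R\rho=o(1)$ and $R=o(m)$.

For $x,y\in\Lambda$, let $[x,y]$ be the shortest path from $x$ to $y$ which changes the first coordinate, then the second, and so on. If $y$ is uniform in $\Lambda$ and $x$ is independent of $y$, then for every $w$,
\begin{equation}\label{zig}
P(w\in[x,y])\le dR\,\max_{x'}P(x=x').
\end{equation}
Indeed, if $w$ is on the $i$-th segment, then it determines $i-1$ coordinates of $y$ and $d-i$ coordinates of $x$.

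Let $\gamma$ be a self-avoiding path in $\Lambda$ from $0$ to $u$. We call it \emph{extendable} if $u+\bbN e_1$ meets $\gamma$ only at $u$, and the same is true of $[u,y]$ for at least $(1-\eta)V$ points $y\in\Lambda$. We fill the box by repeated use of the following lemma.

\begin{lemma}\label{stage}
Let $m$ be large, and let $\gamma$ be extendable with $|\gamma|\le2\rho V$. Consider the paths $\gamma'$ with $\big||\gamma'|-m^2\big|\le3m^{3/2}$ whose concatenation with $\gamma$ is extendable. Their weight is at least
\[
\exp\big(-m^2|\gamma|/V-C_0\eta^2m\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{dense} from Lemma \ref{stage}]
The path of length zero is extendable. Starting from it, apply the lemma $n_*=\lfloor\rho V/m^2\rfloor$ times. The resulting paths have length $(1+o(1))\rho V$, and each of them is obtained in at most $(2m^2)^{n_*}=e^{o(\rho^2V)}$ ways. The exponents add up to
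\[
(1+o(1))\frac{m^4n_*^2}{2V}+C_0\eta^2mn_*=\big(\tfrac12+C_0\eta+o(1)\big)\rho^2V .
\]
Adding the two straight ends costs a factor $z^{2R^2}=e^{-o(\rho^2V)}$. It suffices to take $C_0\eta<\gep$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stage}]
We count paths through the entropy of a stationary chain, as in \cite{AHL}, and then erase loops.

\medskip
\emph{Step 1: a random path.}
By \eqref{F1} and \eqref{F3}, for $1\le t\le m$,
\begin{equation}\label{point}
\pi_m(S_t=x)\le Cs_t(x)z^t\le Ct^{1-d/2}.
\end{equation}
By reversal, the same bound holds for the displacement over the last $t$ steps.

A \emph{link} is a self-avoiding path of length $m$ in $\Lambda\setminus\gamma$. Let $s_mD(y)$ be the number of links starting at $y$, so that $D\le1$. Let $\bar D$ be the average of $D$ over $\Lambda$. By \eqref{point} and \eqref{F2}, a walk with law $\pi_m$ reaches distance $m^{2/3}=o(R)$ with probability $o(1)$. Starting it at a uniform point of $\Lambda$, a union bound gives
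\begin{equation}\label{Dbar}
\bar D\ge1-m|\gamma|/V-o(1)\ge1-2\eta-o(1).
\end{equation}

Choose $y_0$ with law $D/(\bar DV)$. For $i=1,\dots,m$, let $\beta_i$ be a uniform link starting at $y_{i-1}$, and let $y_i$ be its endpoint. The reversal of a link is a link. Hence every $y_i$ has law $D/(\bar DV)$, which is at most $2/V$. Let $u$ be the endpoint of $\gamma$, and let $u'$ be uniform in $\Lambda$ and independent of the links. Let $\zeta$ be the concatenation of the $m+2$ \emph{pieces}
\[
[u,y_0],\ \beta_1,\dots,\beta_m,\ [y_m,u'].
\]

\medskip
\emph{Step 2: a good event.}
Let $\cE$ be the event that the following conditions hold.
\begin{itemize}
\item[(a)] The path $\zeta$ meets $\gamma$ only at $u$.
\item[(b)] Non-consecutive pieces are disjoint, and every loop of $\beta_1\cdots\beta_m$ has length less than $2\sqrt m$.
\item[(c)] The half-line $u'+\bbN e_1$ meets $\gamma\cup\zeta$ only at $u'$, and so does $[u',y]$ for at least $(1-\eta)V$ points $y\in\Lambda$.
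\end{itemize}
We claim that $P(\cE)\ge1-3\eta$. By extendability and \eqref{zig}, condition (a) fails with probability at most $2\eta+o(1)$.

We turn to (b). With probability $1-O(1/m)$ we have $D(y_i)\ge m^{-2}$ for all $i$, and we work on this event. Given the earlier links, we may then replace $\beta_{i-1}$ and $\beta_i$ by two independent uniform self-avoiding walks, at the price of a factor $m^4$.

Fix the two end times of a possible loop of length at least $2\sqrt m$ whose last step is in $\beta_i$. The loop starts before $\beta_i$. It contains at least $\sqrt m$ initial steps of $\beta_i$, or at least $\sqrt m$ final steps of $\beta_{i-1}$. By \eqref{point}, it closes with probability at most $Cm^{4+1/2-d/4}$. There are at most $m^4$ pairs of times, and $d\ge40$, so the total is $o(1)$.

In the same way, for $i\ge2$, a given vertex of $\beta_i$ equals a given vertex of $[u,y_0]$ with probability at most $Cm^{5-d/2}$. Given $\beta_1,\dots,\beta_{m-1}$, the point $y_m$ takes each value with probability at most $Cm^{3-d/2}$, and so \eqref{zig} applies to the last piece. Union bounds show that (b) fails with probability $o(1)$.

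For (c), let $u''$ be another independent uniform point. The path $\gamma$ and the first $m+1$ pieces cover at most $3\rho V$ vertices and are independent of $(u',u'')$. So $[u',u'']$ or the half-line meets them with probability at most $CR\rho=o(1)$.

Moreover, with probability $1-o(1)$, the points $y_m,u',u''$ differ pairwise in every coordinate. In this case the half-line meets $[y_m,u']$ only at $u'$, and so does $[u',u'']$. To see the latter, suppose that the $i$-th segment of $[y_m,u']$ meets the $l$-th segment of $[u',u'']$. Comparing coordinates, every index $r\notin\{i,l\}$ must satisfy $l<r<i$. So $l=1$ and $i=d$, and the common point is $u'$. By the Markov inequality, (c) fails with probability $o(1)$. This proves the claim.

\medskip
\emph{Step 3: counting.}
Since $1/s_m\le z^m$, each value of $(\beta_1,\dots,\beta_m,u')$ has probability at most $z^{m^2}\prod_{i=1}^{m-1}D(y_i)^{-1}$. By convexity of $t\log t$, we have $E[\log D(y_i)]\ge\log\bar D$. Apply Jensen's inequality conditionally on $\cE$, and use $\log D\le0$. The number $|\cE|$ of values in $\cE$ then satisfies
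\begin{equation}\label{count}
|\cE|\,z^{m^2}\ge E\Big[\ind_\cE\prod_{i=1}^{m-1}D(y_i)\Big]\ge(1-3\eta)\exp\Big(\frac{m\log\bar D}{1-3\eta}\Big).
\end{equation}

\medskip
\emph{Step 4: erasing loops.}
On $\cE$, we build $\gamma'$ by adding the pieces one at a time. At each junction we follow the current path up to its first vertex on the next piece, and then follow that piece. This discards two self-avoiding paths with the same endpoints. By (b), we discard fewer than $2\sqrt m$ steps at a junction between links, and at most $m+dR$ steps at each of the other two junctions. So $\gamma'$ has the required length. By (a) and (c), its concatenation with $\gamma$ is extendable.

Suppose we know $\gamma'$, the $m+1$ discarded pairs up to translation, and the length of the last piece. Since all links have length $m$, we can undo the erasures in reverse order and recover all the pieces. The possible discarded pairs at one junction have total weight at most $\mathsf B$. Hence
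\[
|\cE|\,z^{m^2+2dR}\le(dR+1)\,\mathsf B^{m+1}\sum_{\gamma'}z^{|\gamma'|}.
\]
The lemma follows from \eqref{Dbar}, \eqref{count}, $\mathsf B\le e^{\eta^2}$ and $R=o(m)$.
\end{proof}

\section{Proofs of Propositions \ref{detect} and \ref{crit}}

\subsection{Detecting a dense pattern}

\begin{proof}[Proof of Proposition \ref{detect}]
Choose $k_0$ such that $(1-p)^2\sum_{k=2}^{k_0}(s_kp^k)^{-1}>\Delta$. In this proof constants may also depend on $p$ and $k_0$. Consider the non-empty edge sets contained in some self-avoiding path of length at most $k_0$. Let $\mathcal A$ contain one representative of each translation class of such sets, chosen to touch the origin. For $A\in\mathcal A$ and a pattern $P$, put
\[
n_A:=|\{x\in\Lambda:\ A+x\subset P\}|\le2\rho V .
\]
The length, the endpoint and the vector $(n_A)$ together take at most $V^C$ values. Let $\cP$ be the class of largest weight on which they are all constant.

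Put $\lambda=1/p-1$ and $\xi_A=\prod_{e\in A}(\omega_e/p-1)$. The variables $\xi_A$ are centered and orthogonal, and
\[
\bbE[\xi_A^2]=\lambda^{|A|},\qquad\bbE[\xi_A\mid P\text{ is open}]=\lambda^{|A|}\ind_{\{A\subset P\}}.
\]
Define
\[
X:=\sum_{x\in\Lambda}X_x,\qquad X_x:=\sum_{A\in\mathcal A}\frac{n_A}V\,\xi_{A+x},\qquad
\sigma^2:=\frac1V\sum_{A\in\mathcal A}n_A^2\lambda^{|A|}.
\]
The $X_x$ are bounded by $C\rho$ and have a bounded range of dependence. Under $\bbP$, the variable $X$ has mean $0$ and variance $\sigma^2$. Given that a fixed $P\in\cP$ is open, it has mean $\sigma^2$ and variance $\sigma^2+O(\rho^3V)$, because the conditioning changes only $O(\rho V)$ covariances.

For a sum of $V$ variables bounded by $h$, with a dependency graph of maximal degree $D$, the $r$-th cumulant is at most $2^{r-1}r^{r-2}V(D+1)^{r-1}h^r$ in absolute value \cite[Theorem 9.8]{FMN}. So under both measures, for $|t|\le1$,
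\[
\log E[e^{tX}]=tE[X]+\tfrac12t^2\sigma^2+O(\rho^3V).
\]
The measure with density $W_\cP$ is the average over $P\in\cP$ of the conditioned measures. H\"older's inequality thus gives
\begin{align*}
\bbE[W_\cP^\theta]&\le\bbE\big[W_\cP\,e^{-(1-\theta)X}\big]^\theta\,\bbE\big[e^{\theta X}\big]^{1-\theta}\\
&=\exp\big(-\tfrac12\theta(1-\theta)\sigma^2+O(\rho^3V)\big).
\end{align*}

It remains to bound $\sigma^2$ from below. Let $\gamma$ be an element of $\cP$ with its two straight ends removed, and let $2\le k\le k_0$. The edge sets of the $k$-step subpaths of $\gamma$ fall into at most $s_k/2$ translation classes, since orientation is ignored. So at least $2(|\gamma|-k+1)^2/s_k$ ordered pairs of them are translates of each other.

Given such a pair, choose a set of edges of the first subpath that contains both of its end edges, and take its translate in the second subpath. These two sets determine the two subpaths, so no pair of sets is obtained twice. The sum of $\lambda^{|A|}$ over the choices is $\lambda^2(1+\lambda)^{k-2}=(1-p)^2p^{-k}$. Therefore
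\[
\frac{\sigma^2}2\ge(1-o(1))\,\rho^2V(1-p)^2\sum_{k=2}^{k_0}\frac1{s_kp^k},
\]
and the proposition follows because $\rho\to0$.
\end{proof}

\subsection{Paths without patterns}

Let $\cP$ be a family with length $n\le2V$ and weight $\sw$. Call a self-avoiding path \emph{plain} if none of its subpaths is a translate of an element of $\cP$. Let $G^*_y(x)$ be the sum of $y^{|\gamma|}$ over the plain paths from $0$ to $x$.

\begin{lemma}\label{plain}
There is a constant $C_2$ such that the following holds for $R$ large. If $L=C_2V/\sw$, $y=ze^{1/(12L)}$ and $\theta\in[1/2,1)$, then
\[
\sum_xG_y^*(x)^\theta\le CL^{\theta+d(1-\theta)/2}.
\]
\end{lemma}

\begin{proof}
We first show that the plain paths from $0$ have weight at most $L$. Fix $t<z$, and for the moment give a path $\gamma$ the weight $t^{|\gamma|}$. Let $\chi$ and $\chi^*$ be the total weights of the self-avoiding paths and of the plain paths from $0$. Let $x^-$ and $x^+$ be the first and last points of the patterns. Put $h=\sum_{k\ge0}G(ke_1)$, which is finite by \eqref{F2}.

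Cut a plain path ending at $x^-$ at its first visit to $x^-+\bbN e_1$, and translate the first part so that it ends at $x^-$. This shows that the plain paths $\gamma_1$ which end at $x^-$, and meet this half-line nowhere else, have weight at least $\chi^*/h$. Likewise, the self-avoiding paths $\gamma_2$ which start at $x^+$, and meet $x^+-\bbN e_1$ nowhere else, have weight at least $\chi/h$.

Let $P\in\cP$. Its vertices off the first half-line are at distance at least $R^2/2$ from $x^-$. The same holds for the second half-line and $x^+$. Cutting at an intersection point and using \eqref{F2}, the pairs $(\gamma_1,\gamma_2)$ as above for which $\gamma_1P\gamma_2$ is not self-avoiding have weight at most
\[
\chi^*\chi\,\big(CVR^{2(2-d)}+G*G(x^+-x^-)\big)\le CR^{4-d}\chi^*\chi .
\]
For large $R$ this is at most $\chi^*\chi/(2h^2)$.

In $\gamma_1P\gamma_2$, the first pattern is completed at a time in $(|\gamma_1|,|\gamma_1|+n]$. So each self-avoiding path, up to translation, arises at most $n$ times. Hence
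\[
2V\chi\ge|\cP|\,t^n\,\chi^*\chi/(2h^2).
\]
Divide by $\chi$ and let $t\uparrow z$. This proves the claim, with $C_2=4h^2$.

By \eqref{F1} we have $\sw\le C$, so $L\ge cV$ is large. Let $s_k^*$ be the number of plain paths in $\mathcal S_k$. By the claim, $s^*_kz^k\le1/e$ for some $1\le k\le3L$. Submultiplicativity and \eqref{F1} then give $s_k^*z^k\le Ce^{-k/(3L)}$ for all $k$. Thus the plain paths with length in $[(i-1)L,iL)$ have weight at most $CLe^{-i/3}$. Also, by \eqref{F2},
\[
\sum_xG_{iL}(x)\langle x/\sqrt L\rangle^{2d+2}\le CLi^{d+2}.
\]
The Cauchy--Schwarz inequality now gives
\[
\sum_xG_y^*(x)\langle x/\sqrt L\rangle^{d+1}\le CL\sum_{i\ge1}e^{i/12-i/6}\,i^{(d+2)/2}\le CL .
\]
Since $\sum_x\langle x/\sqrt L\rangle^{-(d+1)\theta/(1-\theta)}\le CL^{d/2}$, H\"older's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Take $L$ and $y$ from Lemma \ref{plain}, and set $\mathcal Z=\sum_N(y/p)^NZ_N$. By repeatedly cutting out the first completed pattern, we write each self-avoiding path as
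\[
\gamma_0P_1\gamma_1\cdots P_k\gamma_k,
\]
where the $\gamma_i$ are plain and the $P_i$ are translates of elements of $\cP$. Let $\mathcal Z(x_0,\dots,x_k)$ be the contribution to $\mathcal Z$ of the paths in which $\gamma_i$ has displacement $x_i$ for each $i$.

We claim that the $\theta$-th moment of this contribution can only increase if the $2k+1$ pieces are placed in independent environments $\omega^{(l)}$. We split one edge at a time, as in \cite{BK85}. By monotone convergence, we may assume that finitely many paths are involved. The pieces of a path are edge-disjoint. So, when all other variables are fixed, splitting the edge $e$ replaces an expression $a+(\sum_lb_l)\,\omega_e$ by $a+\sum_lb_l\,\omega_e^{(l)}$, where $a,b_l\ge0$. The latter is a convex combination of copies of the former. The claim follows by concavity.

We now drop the constraints between different pieces, and apply Jensen's inequality to the plain ones. Since $(y/z)^n\le e^{V/(6L)}\le C$, we get
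\[
\bbE\big[\mathcal Z(x_0,\dots,x_k)^\theta\big]\le\big(C\sw^\theta\,\bbE[W_\cP^\theta]\big)^k\prod_{i=0}^kG_y^*(x_i)^\theta .
\]
By subadditivity of $t\mapsto t^\theta$ and Lemma \ref{plain}, $\bbE[\mathcal Z^\theta]$ is bounded by a geometric series with ratio
\[
C(\sw L)^\theta L^{d(1-\theta)/2}\,\bbE[W_\cP^\theta]\le CV^{1+d/4-d}.
\]
This ratio is less than one for large $R$. Then $\mathcal Z$ is a.s.\ finite, and so $\mu_d(p)\le p/y<p\mu_d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman and G. Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. \textbf{63} (1991).

\bibitem{AHL} N. Alon, S. Hoory and N. Linial, \emph{The Moore bound for irregular graphs}, Graphs Combin. \textbf{18} (2002).

\bibitem{BK85} J. van den Berg and H. Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985).

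\bibitem{BK93} J. van den Berg and H. Kesten, \emph{Inequalities for the time constant in first-passage percolation}, Ann. Appl. Probab. \textbf{3} (1993).

\bibitem{Ch} Y. Chino, \emph{Sharp transition in self-avoiding walk on random conductors on a tree}, arXiv:1606.08341.

\bibitem{CS} Y. Chino and A. Sakai, \emph{The quenched critical point for self-avoiding walk on random conductors}, J. Stat. Phys. \textbf{163} (2016).

\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, \emph{Mod-$\phi$ convergence: normality zones and precise deviations}, Springer, 2016. Numbering as in arXiv:1304.2934.

\bibitem{G} G. Grimmett, \emph{Percolation}, second edition, Springer, 1999.

\bibitem{H} T. Hara, \emph{Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals}, Ann. Probab. \textbf{36} (2008).

\bibitem{HS92} T. Hara and G. Slade, \emph{Self-avoiding walk in five or more dimensions. I. The critical behaviour}, Comm. Math. Phys. \textbf{147} (1992).

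\bibitem{HS95} T. Hara and G. Slade, \emph{The self-avoiding-walk and percolation critical points in high dimensions}, Combin. Probab. Comput. \textbf{4} (1995).

\bibitem{JL} S. Junk and H. Lacoin, \emph{Strong disorder and very strong disorder are equivalent for directed polymers}, arXiv:2402.02562.

\bibitem{K} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963).

\bibitem{KMSS} K. Khanin, A. Mazel, S. Shlosman and Ya. Sinai, \emph{Loop condensation effects in the behavior of random walks}, in The Dynkin Festschrift, Birkh\"auser, 1994.

\bibitem{KW} D. Kleitman and K. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. \textbf{41} (1982).

\bibitem{L1} H. Lacoin, \emph{Existence of an intermediate phase for oriented percolation}, arXiv:1201.4552.

\bibitem{L2} H. Lacoin, \emph{Non-coincidence of quenched and annealed connective constants on the supercritical planar percolation cluster}, arXiv:1203.6051.

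\bibitem{L3} H. Lacoin, \emph{Existence of a non-averaging regime for the self-avoiding walk on a high-dimensional infinite percolation cluster}, arXiv:1212.4641.

\bibitem{LDM} P. Le Doussal and J. Machta, \emph{Self-avoiding walks in quenched random environments}, J. Stat. Phys. \textbf{64} (1991).

\bibitem{Liu} Y. Liu, \emph{A general approach to massive upper bound for two-point function with application to self-avoiding walk torus plateau}, arXiv:2310.17321.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003).

\bibitem{Sl} G. Slade, \emph{The lace expansion and its applications}, Lecture Notes in Math. \textbf{1879}, Springer, 2006.

\end{thebibliography}

\end{document}
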